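\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,natbib,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\AR}{\forall\mathbb{R}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem*{mainthm}{Theorem \ref{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

\title{Can Secrecy Capacity Be Computed Exactly?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
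Information theory expresses many capacities as maxima of sums and differences of entropies. Such a formula yields approximations, but it gives no evident way to decide whether the capacity reaches a given rate, and the general method for exact questions about logarithms depends on Schanuel's conjecture. We show that no conjecture is needed. The maximum of a rational combination of entropies over a rational polytope is the logarithm of a computable algebraic number, and comparing it with a rational is $\ER$-complete. In particular, it is $\ER$-complete to decide whether a rational wiretap channel achieves a given secret rate, or any positive secret rate. The more capable and less noisy orderings of K\"orner and Marton are both $\AR$-complete. Finally, the Shannon capacities of rational channels, and likewise their secrecy capacities, are exactly the logarithms of the real algebraic numbers $\alpha\ge1$.
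\end{abstract}

\section{Motivation and Preview}

A problem of communication is commonly regarded as solved once its capacity has a \emph{single-letter formula}. The definition of capacity quantifies over codes of every length, and the formula replaces these with an optimization over one finite probability distribution. A celebrated case is the wiretap channel of \citet{WynerA}, in which a sender's symbol $X$ reaches the intended receiver as $Y$ and an eavesdropper as $Z$. \citet{CK} proved that the greatest rate of reliable and secret communication is
\begin{equation}\label{eq:CK}
C_s=\max_{U\to X\to (Y,Z)}\; I(U;Y)-I(U;Z).
\end{equation}

Suppose that we are handed the transition probabilities and a target rate $r$, all rational. Can we tell whether $r$ is achievable? Searching a fine grid approximates (\ref{eq:CK}) as closely as we like, and so eventually answers the question if $C_s\ne r$. If $C_s=r$, the search need never reach a verdict. The same obstacle arises for the ordering of channels introduced by \citet{KM}, in which one channel is \emph{more capable} than another if $I(X;Y)\ge I(X;Z)$ for every input distribution. Equality holds whenever $X$ is constant, so there is no margin to absorb numerical error.

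Both questions can be stated in the first-order theory of the reals with exponentiation. Whether that theory is decidable is a problem of Tarski, and the known positive answer assumes Schanuel's conjecture \citep{MW}. One might therefore expect exact questions about capacity to be entangled with transcendental number theory. A small calculation suggests otherwise.

\begin{example}[A golden capacity]\label{ex:golden}
Let $X$ be a bit and $Y=X$. The eavesdropper sees $0$ if $X=0$, and a fair coin if $X=1$. Here $U=X$ is optimal. With $p=\Pr(X=1)\in(0,1)$, the objective in (\ref{eq:CK}) equals $(1-p)s_0+ps_1$, where
\[
s_0=\log\frac{2-p}{2-2p},\qquad s_1=\frac12\log\frac{2-p}{p}.
\]
The derivative of the objective is $s_1-s_0$. Thus $s_0=s_1$ at the maximum, which is an algebraic equation, with solution $p=1-1/\sqrt5$. Since $s_0$ and $s_1$ agree, the irrational weights in front of them drop out, leaving $C_s=\log\frac{1+\sqrt5}{2}$.
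\end{example}

In general the objective is not concave, and it may have many stationary points. We will see that the cancellation in Example~\ref{ex:golden} removes the logarithms all the same. What remains is a problem about polynomials, and we show that channels capture that problem in its full difficulty.

\begin{theorem}[Informal]\label{main}
For channels with rational transition probabilities:
\begin{enumerate}
\item Secrecy capacity can be computed exactly, as can the maximum of any rational combination of entropies under rational linear constraints.
\item Deciding whether a secret rate is achievable, whether secret communication is possible at all, or whether either K\"orner--Marton ordering fails, is exactly as hard as deciding whether a system of polynomial equations has a real solution.
\item The numbers that occur as capacities are precisely the logarithms of real algebraic numbers $\alpha\ge1$.
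\end{enumerate}
\end{theorem}

\subsubsection*{Relation to previous work}
The second K\"orner--Marton ordering, \emph{less noisy}, is the better understood of the two. \Citet{vD} characterized it by a concavity condition, and \citet{MP} by $\chi^2$-divergences. The latter criterion contains no logarithms, so our upper bound for that ordering, and hence for $C_s>0$, already follows from their work. Computation of (\ref{eq:CK}) has been studied through iterative methods \citep{GT,SH}. As far as we can determine, no unconditional decision procedure was known for the more capable ordering or for $C_s\ge r$, and none of these problems had been classified by complexity.

Decidability has been examined for neighboring questions. \citet{AKNS} place problems about information inequalities, over alphabets of unbounded size, in the arithmetical hierarchy. \citet{CH} obtain conditional decidability results for maximum entropy thresholds in Markov models; Theorem~\ref{main} gives an unconditional result for the stationary entropy rate (Example~\ref{ex:programs}). There are also uncomputability theorems for channels with memory \citep{EP}, and for optimal input distributions when a channel is presented by computable reals \citep{BSP}.

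Our proofs use several existing ideas. For ordinary capacity, the equality $s_0=s_1$ is the classical optimality condition \citep[Theorem~4.5.1]{Gallager}, and in that concave case algebraicity can be read off from the geometric program of \citet{CB}. \citet{Rauh} uses algebraic critical equations in a nonconcave problem, that of maximizing divergence from an exponential family. Guessing a small support and then solving for its weights is a technique of \citet{FHM}. \citet{MII} use it to place probability logics in $\ER$, and we also adapt their encoding of multiplication by independence. The two lemmas on quartic forms in \S\ref{sec:hard} follow methods of \citet{SS} and \citet{AOPT}; we include proofs but claim no novelty for them.

\subsubsection*{Overview of the paper}
We define the optimization problems in \S\ref{sec:channels} and the decision problems in \S\ref{sec:complexity}, where Theorem~\ref{main} is stated formally. Its three parts are proved in order in \S\ref{sec:results}. In \S\ref{sec:conclusion} we discuss consequences and limits.

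\section{Introducing Channels and Entropy Programs}\label{sec:channels}

Throughout, $\log$ has base $2$, $\ln$ has base $e$, and $0\log0=0$. We write $H$, $I$ and $D$ for entropy, mutual information and relative entropy, and $|x|$ for the Euclidean norm. Random variables have finite ranges.

\subsection{Channels and Their Orderings}

A \emph{channel} is a stochastic matrix whose rows are indexed by a finite input alphabet $\mathcal X$. It is \emph{rational} if its entries are. Given channels $V,W$ on the same input alphabet, let $Y$ and $Z$ be their outputs on input $X$. The \emph{secrecy capacity} $C_s(V,W)$ is given by (\ref{eq:CK}), where it suffices to let $U$ take $|\mathcal X|$ values \citep[Theorem~22.1]{EK}. The \emph{Shannon capacity} $C(V)=\max I(X;Y)$ is the special case in which $Z$ is constant.

\begin{definition}
$V$ is \emph{more capable} than $W$ if $I(X;Y)\ge I(X;Z)$ for every distribution of $X$. It is \emph{less noisy} than $W$ if $I(U;Y)\ge I(U;Z)$ for every Markov chain $U\to X\to(Y,Z)$.
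\end{definition}

By (\ref{eq:CK}), $V$ is less noisy than $W$ if and only if $C_s(W,V)=0$. Next, let $f(p)=I(X;Y)-I(X;Z)$ for $X\sim p$. The chain rule gives $I(U;Y)-I(U;Z)=f(p_X)-\E f(p_{X|U})$. If $f\ge0$, the choice $U=X$ is therefore optimal. That is,
\begin{equation}\label{eq:mc}
C_s(V,W)=\max_p f(p)\qquad\text{whenever $V$ is more capable than $W$.}
\end{equation}

\subsection{Entropy Programs}

\begin{definition}
An \emph{entropy program} $\mathcal E$ consists of:
\begin{enumerate}[label=(\alph*)]
\item a nonempty bounded polyhedron $P\subseteq\R^n$, given by rational linear inequalities;
\item rational affine maps $L_1,\dots,L_J$, each sending every point of $P$ to a probability vector;
\item rational coefficients $a_1,\dots,a_J$, of arbitrary signs.
\end{enumerate}
Its \emph{objective} is $F(x)=\sum_j a_jH(L_j(x))$, and its \emph{value} is $\val(\mathcal E)=\max_{x\in P}F(x)$.
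\end{definition}

The requirements in (a) and (b) can be checked in polynomial time by linear programming.

\begin{example}\label{ex:programs}
Let $P$ be the simplex of joint distributions of $(U,X)$. For rational $V$ and $W$, the distributions of $Y$, $Z$, $(U,Y)$ and $(U,Z)$ are rational linear functions on $P$, and
\[
I(U;Y)-I(U;Z)=H(Y)-H(U,Y)-H(Z)+H(U,Z).
\]
So $C_s(V,W)$ is the value of an entropy program of polynomial size. The same holds for the maximum of $I(X;Z)-I(X;Y)$, which is positive exactly when $V$ fails to be more capable than $W$.

Other examples, always with rational data, are the Gelfand--Pinsker capacity and the weighted sum capacities of a degraded broadcast channel (see \citealt{EK} for the formulas and cardinality bounds). So is the largest violation of a linear information inequality on prescribed alphabets. Another is the largest entropy rate of a stationary Markov chain whose transition probabilities lie in prescribed intervals $[l_{st},u_{st}]$. Here one maximizes $H(S_0,S_1)-H(S_0)$ over joint distributions $x_{st}$ with equal marginals, subject to $l_{st}\sum_{t'}x_{st'}\le x_{st}\le u_{st}\sum_{t'}x_{st'}$.
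\end{example}

\section{Introducing the Decision Problems}\label{sec:complexity}

The \emph{existential theory of the reals} (ETR) asks whether a Boolean combination of polynomial equations and inequalities with integer coefficients has a real solution. The class $\ER$ consists of the problems with a polynomial-time many-one reduction to ETR, and $\AR$ consists of their complements. We have $\NP\subseteq\ER\subseteq\mathsf{PSPACE}$ \citep{Canny}. Recent preprints improve the upper bound to the counting hierarchy \citep{OpenAI,Meiburg}.

We need two facts about this class.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Suppose a nondeterministic polynomial-time machine outputs an ETR instance on each branch, and its input is a yes-instance exactly when some branch outputs a solvable one. Then the problem is in $\ER$ \citep{tCKO}.
\item\label{F2} The following problem, \textsc{etr-inv}, is $\ER$-complete \citep{AAM}: given equations of the forms $x_i+x_j=x_k$ and $x_ix_j=1$, decide whether they have a solution in $[\frac12,2]^n$. (The original formulation also allows $x_i=1$, which we write as $x_ix_i=1$.)
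\end{enumerate}

In what follows, matrices are listed explicitly and rationals are written in binary. To \emph{compute} a real algebraic number is to produce its minimal polynomial and an isolating interval.

\begin{mainthm}
Let $\mathcal E$ range over entropy programs, $V,W$ over rational channels, and $r$ over $\Q$.
\begin{enumerate}
\item The number $2^{\val(\mathcal E)}$ is algebraic and can be computed from $\mathcal E$. Deciding $\val(\mathcal E)\ge r$ and deciding $\val(\mathcal E)>r$ are both in $\ER$.
\item Deciding $C_s(V,W)\ge r$ and deciding $C_s(V,W)>0$ are both $\ER$-complete, and hence so are the two problems in part 1. Deciding whether $V$ is more capable than $W$, and whether $V$ is less noisy than $W$, are both $\AR$-complete.
\item The set of all values $C(V)$ and the set of all values $C_s(V,W)$ both equal
\[
\{\log\alpha:\ \alpha\ge1\text{ is a real algebraic number}\}.
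\]
\end{enumerate}
\end{mainthm}

Decidability does not depend on measuring rates in bits. For a threshold of $r\neq0$ nats, we compare the algebraic number $2^{\val(\mathcal E)}$ with the transcendental number $e^r$. They differ, so numerical approximation separates them.

\section{Our results}\label{sec:results}

We first reduce entropy programs to real algebra. We then give reductions in the opposite direction, and finally construct channels with prescribed capacities.

\subsection{Reduction}

\begin{proposition}[Reduction]\label{prop:upper}
Part 1 of Theorem~\ref{main} holds.
\end{proposition}

The difficulty with a term $p\log p$ is that a variable multiplies the logarithm, so that exponentiating produces $p^p$. We avoid this by writing a point of $P$ as a mixture of rational points and assigning each of them a \emph{score}, like $s_0$ and $s_1$ in Example~\ref{ex:golden}. Scores have three useful features:
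\begin{enumerate}
\item \emph{Averaging.} The objective is a weighted average of the scores.
\item \emph{Equalization.} At a maximum, a small mixture suffices and all its scores coincide.
\item \emph{Polynomial form.} A lower bound on a score is a short polynomial condition.
\end{enumerate}
We may therefore ask that \emph{every} score be at least $r$, instead of asking this of their average.

Fix an entropy program. Let $\ell_i$ run through the coordinates of all the maps $L_j$, and let $b_i$ be the coefficient $a_j$ of the map to which $\ell_i$ belongs. On $P$ we have $\ell_i\ge0$ and
\begin{equation}\label{eq:balance}
F(x)=-\sum_i b_i\,\ell_i(x)\log\ell_i(x),\qquad \sum_i b_i\,\ell_i(x)=\sum_j a_j.
\end{equation}

\begin{definition}
A \emph{mixture} consists of points $o_1,\dots,o_k\in P$ and strictly positive weights $\lambda_1,\dots,\lambda_k$ with sum $1$. Its \emph{mean} is $x=\sum_t\lambda_to_t$. Let $\mathcal I$ be the set of indices $i$ with $\ell_i(o_t)>0$ for some $t$; these are exactly the indices with $\ell_i(x)>0$. The \emph{score} of $o_t$ is
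\[
s_t=-\sum_{i\in\mathcal I}b_i\,\ell_i(o_t)\log\ell_i(x).
\]
\end{definition}

\begin{lemma}[Averaging]\label{lem:avg}
Every mixture satisfies $F(x)=\sum_t\lambda_ts_t$. In particular $\min_t s_t\le\val(\mathcal E)$.
\end{lemma}
\begin{proof}
Since $\ell_i$ is affine, $\sum_t\lambda_t\ell_i(o_t)=\ell_i(x)$. Indices outside $\mathcal I$ contribute nothing to $F(x)$.
\end{proof}

\begin{lemma}[Equalization]\label{lem:equal}
Some mixture of at most $n+1$ vertices of $P$ has $s_t=\val(\mathcal E)$ for every $t$.
\end{lemma}
\begin{proof}
Let $x$ maximize $F$. By Carath\'eodory's theorem, $x$ is the mean of a mixture of at most $n+1$ vertices. Keep these vertices fixed. The set $\mathcal I$ does not depend on the positive weights, so the objective is a smooth function of the weights, and it has an interior maximum at the given ones. Its derivative as weight moves from $o_{t'}$ to $o_t$ thus vanishes:
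\begin{align*}
0&=-\sum_{i\in\mathcal I}b_i\big(\ell_i(o_t)-\ell_i(o_{t'})\big)\big(\log\ell_i(x)+\log e\big)\\
 &=s_t-s_{t'}-(\log e)\sum_{i\in\mathcal I}b_i\big(\ell_i(o_t)-\ell_i(o_{t'})\big).
\end{align*}
The last sum is unchanged if we extend it to all $i$, and so it is zero by (\ref{eq:balance}). Hence the scores coincide, and by Lemma~\ref{lem:avg} they equal $F(x)$.
\end{proof}

\begin{lemma}[Polynomial Form]\label{lem:poly}
Given rational points $o_1,\dots,o_k\in P$ and a rational $r$, one can construct in polynomial time an ETR instance that is solvable if and only if some choice of weights gives $s_t\ge r$ for all $t$. The same holds with $>$ in place of $\ge$.
\end{lemma}
\begin{proof}
Let $N$ be the product of the denominators of $r$ and of all the numbers $b_i\ell_i(o_t)$. The integers $Nr$ and $m_{it}=-Nb_i\ell_i(o_t)$ have polynomially many bits, and $s_t\ge r$ is equivalent to
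\begin{equation}\label{eq:monomial}
\prod_{i\in\mathcal I}\Big(\sum_{t'}\lambda_{t'}\ell_i(o_{t'})\Big)^{m_{it}}\ \ge\ 2^{Nr}.
\end{equation}
Every base in (\ref{eq:monomial}) is positive. For a power $v^m$ with $m>0$, introduce variables $v_0=v$ and $v_{h+1}=v_h^2$, one for each binary digit of $m$, and multiply those indicated by the digits. For $m<0$, start from $v_0v=1$ and use $|m|$. After adding $\lambda_t>0$ and $\sum_t\lambda_t=1$, and clearing denominators, we have an instance of polynomial size. The strict case is identical.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
By Cramer's rule, the vertices of $P$ have polynomial bit length. Guess at most $n+1$ rational points of that length. If one lies outside $P$, output an unsolvable instance. Otherwise output the instance of Lemma~\ref{lem:poly}.

\textbf{Completeness:} If $\val(\mathcal E)\ge r$, the vertices of Lemma~\ref{lem:equal} give a solvable instance.

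\textbf{Soundness:} If some guess gives a solvable instance, then $\val(\mathcal E)\ge r$ by Lemma~\ref{lem:avg}.

By \ref{F1} the problem is in $\ER$, and the same argument applies to $\val(\mathcal E)>r$.

For algebraicity, consider the set of $\theta>0$ for which some mixture of at most $n+1$ vertices has all its scores at least $\log\theta$. By Lemmas~\ref{lem:avg} and~\ref{lem:equal}, this set is the interval $(0,2^{\val(\mathcal E)}]$. We can write down a first-order definition of it in the ordered field $\R$ with rational coefficients: take the disjunction over the finitely many lists of vertices, and use (\ref{eq:monomial}) with $\theta^N$ on the right. Tarski's quantifier elimination turns this into a Boolean combination of polynomial inequalities in $\theta$ over $\Q$. The right endpoint is therefore algebraic and can be computed.
\end{proof}

\subsection{Characterization}\label{sec:hard}

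We now prove the matching lower bounds, beginning with the achievability of a given rate.

\begin{proposition}[Achievability]\label{prop:rate}
Deciding $C_s(V,W)\ge r$ is $\ER$-hard, even when $V$ is more capable than $W$.
\end{proposition}
\begin{proof}
Fix an instance of \textsc{etr-inv} in $x_1,\dots,x_n$. We first restate it in terms of a random triple $\omega=(T,A,B)$. The possible values of $\omega$ are $(i,a,b)$ for $1\le i\le n$ and $a,b\in\{0,1\}$, together with $(i,0,0)$ for $n<i\le3n$. Write $p_i^{ab}$ for their probabilities, and abbreviate $p_1^{01}$ by $u$. Impose the linear equations
\begin{align*}
&p_i^{01}=u,\quad p_i^{10}=u,\quad p_i^{00}+p_{n+i}^{00}=2u,\quad p_i^{11}+p_{2n+i}^{00}=2u &&\text{for }i\le n,\\
&p_i^{00}+p_j^{00}=p_k^{00} &&\text{for each }x_i+x_j=x_k,\\
&p_i^{11}=p_j^{00} &&\text{for each }x_ix_j=1.
\end{align*}
Require also that $I(A;B\mid T)=0$, which says that $p_i^{00}p_i^{11}=p_i^{01}p_i^{10}$ for all $i\le n$.

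Suppose a distribution meets these requirements. Then $u>0$, since otherwise every probability would vanish. Put $x_i=p_i^{00}/u$, so that $p_i^{11}/u=1/x_i$. Both numbers are at most $2$, and the last two families of equations show that $x$ solves the instance. Conversely, a solution $x$ determines all the probabilities as nonnegative multiples of $u$, and we choose $u$ to make their sum $1$.

List the linear equations as $\E\,c_j(\omega)=0$ for $j=1,\dots,J$, where each $c_j$ takes integer values in $[-2,2]$. The channel input is $X=(\omega,S)$ with $S\in\{0,1,2,3\}$. Let $g_j(X)$ be the indicator of the event $S<2+c_j(\omega)$, and let $A+S$ be taken modulo $4$. Consider two lists, each of $J+4$ functions of $X$:
\[
\text{for }V:\quad S,\ A+S,\ X,\ T,\ g_1,\dots,g_J;\qquad
\text{for }W:\quad (A,T),\ (B,T),\ \text{and $J+2$ constants}.
\]
Each channel picks a uniformly random position in its list, and outputs the position together with the value of that function. Its mutual information is the average of the entropies in its list. Hence
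\begin{equation}\label{eq:lists}
(J+4)f(p)=H(S)+H(A+S)+H(S\mid\omega)+\sum_{j}H(g_j)-I(A;B\mid T).
\end{equation}
As $I(A;B\mid T)\le H(A)\le H(S)+H(A+S)$, we have $f\ge0$. So $V$ is more capable than $W$, and $C_s(V,W)=\max f$ by (\ref{eq:mc}).

The right side of (\ref{eq:lists}) is at most $J+6$. Equality holds exactly when $S$ is uniform and independent of $\omega$, every $g_j$ is a fair bit, and $I(A;B\mid T)=0$. For such an $S$ we have $\Pr(g_j=1)=\frac12+\frac14\E\,c_j(\omega)$. Thus $C_s(V,W)\ge(J+6)/(J+4)$ if and only if the instance is solvable. The construction takes polynomial time.
\end{proof}

The two orderings need a different argument, because their failure is a strict inequality with no adjustable threshold. We pass through \emph{quartic forms}, meaning homogeneous polynomials of degree four with rational coefficients. We will build channels for which being more capable expresses nonnegativity of a given form, and others for which being less noisy expresses its convexity.

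\begin{lemma}[Nonnegativity]\label{lem:nonneg}
Deciding whether a quartic form is nonnegative is $\AR$-hard.
\end{lemma}
\begin{proof}
Take an instance of \textsc{etr-inv} in $n$ variables. Express the range of $x_i$ by the equation $(2x_i-1)(2-x_i)=v_i^2$, with $v_i$ a new variable. Every real solution now has norm at most $3n$. After rescaling, we have integer polynomials $q_j$ of degree at most $2$ in $\nu=2n$ variables, again called $x$. All their common real zeros lie in the unit ball, and there is one exactly when the instance is solvable.

Let $\mu$ be the minimum of $\sum_jq_j^2$ on the ball $|x|\le2$. By \citet[Theorem~1]{JPT}, either $\mu=0$ or $\mu\ge(16h4^\nu)^{-\nu8^\nu}$, where $h\ge2\nu+2$ bounds the absolute values of the coefficients of $\sum_jq_j^2$. So we can compute an integer $m$, bounded by a polynomial in the input length, such that $\mu\ge2^{-2^m}$ if the instance is unsolvable.

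Introduce variables $y_0,\dots,y_m,s$ and polynomials
\[
E_0=y_0-\tfrac18,\qquad E_k=y_k-y_{k-1}^2\quad(1\le k\le m),\qquad E_{m+1}=|x|^2+|y|^2+s^2-2.
\]
Put $\delta_k=8^{-2^k}$ and
\[
g=\sum_jq_j(x)^2+136\sum_kE_k^2-y_m^2.
\]
If the instance is solvable, take a common zero $x$, set $y_k=\delta_k$, and choose $s$ to make $E_{m+1}=0$. Then $g=-\delta_m^2<0$.

Suppose it is unsolvable. At any point, let $\eta=\max_k|E_k|$. If $\eta\ge\frac18$, then $y_m^2\le2+\eta\le136\eta^2$, and so $g\ge0$. If $\eta<\frac18$, then $|x|\le2$. Moreover $|y_k|\le\delta_k+2\eta$ for all $k$. This is clear for $k=0$, and inductively
\[
|y_k|\le(\delta_{k-1}+2\eta)^2+\eta=\delta_k+4\eta(\delta_{k-1}+\eta)+\eta\le\delta_k+2\eta.
\]
Therefore $g\ge\mu+136\eta^2-2\delta_m^2-8\eta^2\ge0$.

So $g$ is nonnegative exactly when the instance is unsolvable. The same is true of its homogenization $t^4g(x/t,y/t,s/t)$, by continuity at $t=0$.
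\end{proof}

\begin{lemma}[Convexity]\label{lem:convex}
Deciding whether a quartic form is convex is $\AR$-hard.
\end{lemma}
\begin{proof}
We reduce from nonnegativity of a form $Q$. Let $\Phi$ be the symmetric four-linear form with $\Phi(x,x,x,x)=Q(x)$, and let $\tau$ be the sum of the absolute values of the coefficients of $Q$. Then $|\Phi(x,u,y,v)|\le\tau|x||u||y||v|$. Define
\[
b(x,y)=\Phi(x,x,y,y)+\tau\big(|x|^2|y|^2-\ip xy^2\big),\qquad Q^*(x,y)=b(x,y)+3\tau\big(|x|^4+|y|^4\big).
\]

First, $b\ge0$ if and only if $Q\ge0$. One direction holds because $b(x,x)=Q(x)$. For the other, $b$ is a quadratic form in each argument, so we may assume $|x|=|y|$. Then $x=u+v$ and $y=u-v$ with $u\perp v$, and
\[
b(x,y)=Q(u)+Q(v)-2\Phi(u,u,v,v)+4\tau|u|^2|v|^2\ \ge\ Q(u)+Q(v).
\]

Second, $Q^*$ is convex if and only if $b\ge0$. For arbitrary $x,y,u,v$, the coefficient of $t^2$ in $b(x+tu,y+tv)$ is $b(u,y)+b(x,v)+4\Gamma$, where
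\[
\Gamma=\Phi(x,u,y,v)+\tau\big(\ip xu\ip yv-\tfrac12\ip xy\ip uv-\tfrac12\ip xv\ip uy\big).
\]
Here $|4\Gamma|\le12\tau|x||u||y||v|$. The remaining part of $Q^*$ contributes at least $6\tau(|x|^2|u|^2+|y|^2|v|^2)\ge|4\Gamma|$ to that coefficient. So $Q^*$ is convex if $b\ge0$. Conversely, when $x=v=0$ the coefficient of $t^2$ in $Q^*$ is exactly $b(u,y)$.
\end{proof}

Entropies are not polynomials, so we cannot expect channels to reproduce a quartic form exactly. The next lemma reproduces it up to an error that is convex and of higher order. Convexity of the error will prevent it from creating a violation of either ordering, and its order will prevent it from hiding one.

Let $\mathcal X=\{0,\pm e_1,\dots,\pm e_n\}\subset\R^n$, and let $\Delta$ be its convex hull.

\begin{lemma}[Simulation]\label{lem:sim}
From a nonzero quartic form $Q$ on $\R^n$ one can compute in polynomial time rational channels $V^+,V^-$ on $\mathcal X$, with outputs $Y^+,Y^-$, that have the following property. There are a constant $\kappa>0$ and a convex function $R$ on $\Delta$, with $R(0)=0$ and $R(x)=O(|x|^6)$, such that $G=Q+R$ satisfies
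\begin{equation}\label{eq:jensen}
I(U;Y^+)-I(U;Y^-)=\kappa\Big(\E\,G\big(\E[X\mid U]\big)-G(\E X)\Big)
\end{equation}
for every joint distribution of $(U,X)$.
\end{lemma}
\begin{proof}
A random sign with mean $s\in[-1,1]$ has entropy $1-\psi(s)\log e$, where
\[
\psi(s)=\tfrac12\big((1+s)\ln(1+s)+(1-s)\ln(1-s)\big)=\sum_{k\ge1}\frac{s^{2k}}{2k(2k-1)}.
\]
The series converges on all of $[-1,1]$. Define
\[
\psi_+(s)=16\big(\psi(s)-4\psi(s/2)\big),\qquad
\psi_-(s)=\tfrac{64}{3}\big(\psi(s)-32\psi(s/2)+112\psi(s/4)\big).
\]
These combinations multiply the $k$th term of the series by $16(1-4\cdot4^{-k})$ and by $\frac{64}3(1-32\cdot4^{-k}+112\cdot16^{-k})$, respectively. Both multipliers vanish at $k=1$. They are $12$ and $-12$ at $k=2$, and both are positive for $k\ge3$. Thus $\psi_\pm(s)$ equals $\pm s^4$ plus a series in $s^6,s^8,\dots$ with positive coefficients.

Apply the polarization identity
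\[
x_ax_bx_cx_d=\frac23\sum_{\sigma\in\{\pm1\}^4}\sigma_1\sigma_2\sigma_3\sigma_4\Big(\frac{\sigma_1x_a+\sigma_2x_b+\sigma_3x_c+\sigma_4x_d}{4}\Big)^4
\]
to each monomial of $Q$. This gives $Q=\sum_ic_i\ell_i^4$, with nonzero rationals $c_i$ and rational linear forms satisfying $|\ell_i|\le1$ on $\Delta$. Put
\[
G=\sum_{c_i>0}c_i\,\psi_+(\ell_i)+\sum_{c_i<0}|c_i|\,\psi_-(\ell_i).
\]
Then $R=G-Q$ is a convergent positive combination of even powers of linear forms, each of degree at least six. So $R$ has the stated properties.

Expand $G$ as a finite sum $\sum_j\beta_j\psi(h_j)$, with $\beta_j$ rational and $h_j$ a rational linear form satisfying $|h_j|\le1$ on $\Delta$. Since $\psi(0)=0$, we can add a term with $h_j=0$ to arrange that $\sum_j\beta_j=0$. Let $\beta>0$ be the sum of the positive $\beta_j$. On input $X$, the channel $V^\pm$ picks an index $j$ with $\pm\beta_j>0$, with probability $|\beta_j|/\beta$. It outputs $j$ and a random sign with mean $h_j(X)$.

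The index is independent of $(U,X)$. Given $j$, the sign has mean $h_j(\E X)$, and given $U$ as well, it has mean $h_j(\E[X\mid U])$. Hence
\[
I(U;Y^\pm)=\frac{\log e}{\beta}\sum_{\pm\beta_j>0}|\beta_j|\Big(\E\,\psi\big(h_j(\E[X\mid U])\big)-\psi\big(h_j(\E X)\big)\Big).
\]
Subtracting gives (\ref{eq:jensen}) with $\kappa=(\log e)/\beta$.
\end{proof}

\begin{proposition}[Orderings]\label{prop:orders}
The less noisy and more capable orderings are both $\AR$-hard to decide.
\end{proposition}
\begin{proof}
Fix a quartic form $Q$, which we may assume to be nonzero, and apply Lemma~\ref{lem:sim}.

\textbf{Less noisy:} Every finitely supported distribution on $\Delta$ occurs as the distribution of $\E[X\mid U]$. By (\ref{eq:jensen}), $V^+$ is therefore less noisy than $V^-$ exactly when $G$ is convex on $\Delta$. If $Q$ is convex, so is $G=Q+R$. If $G$ is convex, so is $Q(x)=\lim_{t\downarrow0}t^{-4}G(tx)$. Hardness follows from Lemma~\ref{lem:convex}.

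\textbf{More capable:} Let $\widetilde V^\pm$ agree with $V^\pm$ on nonzero inputs, and output a new symbol on input $0$. Let $V$ toss a fair coin, apply $V^+$ or $\widetilde V^-$ accordingly, and reveal the coin along with the result. Let $W$ do the same with $V^-$ and $\widetilde V^+$.

Fix an input distribution and let $\epsilon=\Pr(X\ne0)$. If $\epsilon=0$, both mutual informations vanish. Otherwise put $x=\E[X\mid X\ne0]$ and $\gamma=\E[G(X)\mid X\neq0]$. Since $G(0)=0$, taking $U=X$ in (\ref{eq:jensen}) gives
\[
I(X;Y^+)-I(X;Y^-)=\kappa\big(\epsilon\gamma-G(\epsilon x)\big).
\]
The output $\widetilde Y^\pm$ of $\widetilde V^\pm$ reveals whether $X=0$, so $I(X;\widetilde Y^\pm)=H(\epsilon,1-\epsilon)+\epsilon I(X;Y^\pm\mid X\ne0)$. Applying (\ref{eq:jensen}) to the conditional distribution gives
\[
I(X;\widetilde Y^+)-I(X;\widetilde Y^-)=\kappa\epsilon\big(\gamma-G(x)\big).
\]
For the outputs $Y,Z$ of $V,W$, it follows that
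\begin{equation}\label{eq:star}
\frac2\kappa\big(I(X;Y)-I(X;Z)\big)=\epsilon G(x)-G(\epsilon x)=(\epsilon-\epsilon^4)Q(x)+\big(\epsilon R(x)-R(\epsilon x)\big).
\end{equation}
The last bracket is nonnegative, because $R$ is convex and $R(0)=0$. So $V$ is more capable than $W$ if $Q\ge0$.

Suppose instead that $Q(x_0)<0$. Every point of $\Delta$ is the mean of a distribution on the nonzero inputs, so we may take $\epsilon=\frac12$ and $x=tx_0$ for small $t>0$. Then (\ref{eq:star}) equals $\frac7{16}t^4Q(x_0)+O(t^6)<0$. Hardness follows from Lemma~\ref{lem:nonneg}.
\end{proof}

\subsection{Realization}

It remains to show that every algebraic number $\alpha\geq1$ occurs. No eavesdropper is needed for this.

\begin{proposition}[Realization]\label{prop:real}
For every real algebraic $\alpha\ge1$ there is a rational channel with Shannon capacity $\log\alpha$.
\end{proposition}

We choose the optimal output distribution first, with entries in the field $K=\Q(\alpha)\subset\R$. The rows of the channel will be its images under $\Q$-linear maps $K\to\Q$, so they inherit every rational linear relation among its entries. The following lemma supplies relations under which the only irrational number left inside a logarithm is $\alpha$.

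\begin{lemma}[Positive Relation]\label{lem:relation}
There are a positive $w\in K$, finitely many pairs $(j_i,n_i)\in\Z^2$, and positive rationals $a_i$, such that the numbers $z_i=\alpha^{j_i}w^{n_i}$ satisfy
\[
\sum_ia_iz_i\in\Q,\qquad\sum_ia_ij_iz_i=-1,\qquad\sum_ia_in_iz_i=0.
\]
\end{lemma}
\begin{proof}
Let $\sigma_1,\dots,\sigma_d$ be the embeddings of $K$ into $\mathbb C$, with $\sigma_1$ the inclusion. The field $K$ is dense in $K\otimes_\Q\R$, which is a product of one copy of $\R$ for each real embedding and one copy of $\mathbb C$ for each conjugate pair. So we can choose $w\in K$ with $0<w<1$ such that $\sigma_2(w),\dots,\sigma_d(w)$ are distinct, have modulus greater than $1$, and avoid the positive real axis.

Consider the vectors $\pm(1,0,0)$ and $\alpha^jw^n\,(1,j,n)$ in $K^3$, for $j,n\in\Z$. We claim that their nonnegative real combinations fill $K^3\otimes_\Q\R$. If not, they form a proper convex cone in a finite-dimensional space, and some nonzero linear functional $\phi$ is nonnegative on them. The embeddings are a basis for the $\Q$-linear maps $K\to\mathbb C$, so there are complex numbers $b_k,b'_k,b''_k$ with
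\[
\phi(u,u',u'')=\sum_k\big(b_k\sigma_k(u)+b'_k\sigma_k(u')+b''_k\sigma_k(u'')\big)\qquad\text{on }K^3.
\]
Nonnegativity says that $\sum_kb_k=0$ and that
\[
\phi_{j,n}:=\sum_k\sigma_k(\alpha)^j\sigma_k(w)^n\,(b_k+jb'_k+nb''_k)\ \ge\ 0\qquad\text{for all }j,n\in\Z.
\]

Fix $j$. The series $\sum_{n\ge0}\phi_{j,n}t^n$ is a rational function. Its poles are exactly the points $1/\sigma_k(w)$ for which $(b_k+jb'_k,\,b''_k)\ne(0,0)$. By Pringsheim's theorem, a power series with nonnegative coefficients and finite positive radius of convergence is singular at the positive real point of its circle of convergence \citep[Theorem~IV.6]{FS}. A pole with $k\ge2$ would make that radius less than $1$. But the only possible positive pole is $1/w>1$. So no such pole occurs, and taking $j=0,1$ shows that $b_k=b'_k=b''_k=0$ for $k\ge2$.

It follows that $b_1=0$ and that $jb'_1+nb''_1\ge0$ for all integers $j,n$. Thus $\phi=0$, a contradiction which proves the claim.

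By Carath\'eodory's theorem for cones, $(0,-1,0)$ is a positive combination of linearly independent vectors from our list. All these vectors lie in the rational vector space $K^3$, so the coefficients are rational. The three coordinates of this combination give the three assertions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:real}]
A channel with constant output handles $\alpha=1$, so let $\alpha>1$. Take the data of Lemma~\ref{lem:relation}, and let $\rho=\sum_ia_iz_i$, a positive rational.

The $\Q$-linear maps $\pi:K\to\R$ with $\pi(1)=1$ form a finite-dimensional real affine space. It contains the inclusion $\iota$, and the maps with values in $\Q$ are dense in it. For $\pi$ near $\iota$, all $\pi(z_i)$ are positive, and
\[
q_\pi(i)=a_i\pi(z_i)/\rho
\]
is a probability vector. Put $\delta(\pi)=-\sum_iq_\pi(i)\log\pi(z_i)$. Since $\log z_i=j_i\log\alpha+n_i\log w$, Lemma~\ref{lem:relation} gives
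\begin{equation}\label{eq:div}
D(q_\pi\|q_\iota)+\delta(\pi)
=-\frac{\log\alpha}{\rho}\,\pi\Big(\sum_ia_ij_iz_i\Big)-\frac{\log w}{\rho}\,\pi\Big(\sum_ia_in_iz_i\Big)
=\frac{\log\alpha}{\rho}.
\end{equation}
In particular $\delta(\iota)>0$, and so $\delta>0$ near $\iota$. Choose $\Q$-valued maps $\pi_1,\dots,\pi_k$ in this neighborhood such that $\iota=\sum_t\lambda_t\pi_t$ for some probability vector $\lambda$. The corners of a small rational box containing $\iota$ will do. Each $q_{\pi_t}$ is rational, and $q_\iota=\sum_t\lambda_tq_{\pi_t}$.

We now add a second output that raises the divergence of row $t$ by exactly $\delta(\pi_t)$. Each $\delta(\pi_t)$ is positive and is a rational combination of logarithms of positive rationals. So there are positive integers $N$, $M$ and $M_t<M$ with
\[
\delta(\pi_t)=\frac1N\log\frac{M}{M_t}\qquad\text{for every }t.
\]
The channel has inputs $(t,s)$ with $1\le t\le k$ and $s\in\Z/M\Z$. Given the input, it produces two independent outputs. The first is drawn from $q_{\pi_t}$. The second is an erasure with probability $1-1/N$, and is otherwise $s$ plus a uniform element of $\{0,\dots,M_t-1\}$, modulo $M$. This channel is rational.

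Let $\xi$ be the distribution that gives an erasure with probability $1-1/N$ and is otherwise uniform on $\Z/M\Z$, and let $q^*=q_\iota\times\xi$. By (\ref{eq:div}), the divergence of row $(t,s)$ from $q^*$ is
\[
D(q_{\pi_t}\|q_\iota)+\frac1N\log\frac M{M_t}=\frac{\log\alpha}{\rho}.
\]
An input distribution with output distribution $q$ therefore has mutual information $(\log\alpha)/\rho-D(q\|q^*)$. Taking $t\sim\lambda$ and an independent uniform $s$ gives $q=q^*$. So the capacity is $(\log\alpha)/\rho$.

Finally, write $\rho=\rho_1/\rho_2$ with positive integers $\rho_1,\rho_2$. Using $\rho_1$ independent copies in parallel multiplies the capacity by $\rho_1$. Erasing the whole output with probability $1-1/\rho_2$ then divides it by $\rho_2$, leaving $\log\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part 1 is Proposition~\ref{prop:upper}. The upper bounds in part 2 follow from it and Example~\ref{ex:programs}, and the lower bounds from Propositions~\ref{prop:rate} and~\ref{prop:orders}. In both directions we use that $C_s(V,W)>0$ exactly when $W$ is not less noisy than $V$. For part 3, every secrecy capacity is nonnegative and so has the stated form by part 1. Every Shannon capacity is a secrecy capacity, and every number of the stated form is a Shannon capacity by Proposition~\ref{prop:real}.
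\end{proof}

\section{Conclusion and Outlook}\label{sec:conclusion}

The secrecy capacity of a rational channel can be computed exactly, and the logarithms in its formula add nothing to the cost of solving polynomial systems. That cost, however, is incurred in full. Whether one channel can be obtained from another by post-processing is a linear feasibility problem. Theorem~\ref{main} shows that neither K\"orner--Marton ordering has a comparably efficient test unless $\mathsf P=\ER$. Unless $\NP=\ER$, the possibility of secret communication does not even have short, efficiently checkable certificates.

The theorem also gives a way to prove that a quantity has no formula of the kind studied here. \citet{WynerB} showed that two fair bits which disagree with probability $\frac14$ have common information $1+H(\frac14,\frac34)-2H(a,1-a)$, where $a=\frac12-\frac1{2\sqrt2}$. Raising $2$ to this power gives a nonzero algebraic multiple of $(3+2\sqrt2)^{1/\sqrt2}$, which is transcendental by the Gelfond--Schneider theorem. So this number is not the value of any entropy program, however many auxiliary variables are used. Wyner's own formula involves a conditional independence constraint, and the example shows that algebraicity can fail once such nonlinear constraints are admitted.

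Our method also stops at a single objective. It evaluates every rationally weighted sum capacity of a degraded broadcast channel, but it does not decide whether a given \emph{pair} of rates is achievable. That question imposes two entropy inequalities at once, and the multiplier balancing them need not be rational, so the exponents in (\ref{eq:monomial}) can no longer be made integers. Whether rate pairs admit an unconditional decision procedure is a natural next question.

\end{document}
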